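\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\AF}{\mathbb A}
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\tG}{\widetilde G}
\newcommand{\tS}{\widetilde S}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
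\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GSO}{GSO}
\DeclareMathOperator{\PGSO}{PGSO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\FJ}{FJ}
\title[Ginzburg--Rallis periods for $\GSO_{12}$ and $E_7$]{Ginzburg--Rallis periods and central $L$-values for $\GSO_{12}$ and $E_7$ over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\begin{document}
\begin{abstract}
We study the periods of Ginzburg--Rallis type that Wan and Zhang
attached to the split groups $\PGSO_{12}$ and $E_7$ over a number
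field. For both groups, a tempered cuspidal representation with
nonzero period has a nonzero central $L$-value, of degree $32$ and
$56$ respectively. For $\PGSO_{12}$ we also prove the converse for
generic representations, under a local condition that holds for
$p$-adic principal series: if the central half-spin value is nonzero,
then some nearly equivalent cuspidal representation has nonzero
period. The converse uses a lift from $\PGSO_{12}$ to itself. Its
kernel is a residual representation of $\PGSO_{24}$ attached to an
auxiliary cusp form on $\PGL_2$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

Period problems ask when an explicit integral of cusp forms is nonzero.
Let $G$ be a semisimple group over a number field $F$, let $S$ be a
subgroup, and let $\xi$ be a character of $[S]=S(F)\bs S(\AF)$. On a
cuspidal representation $\pi$ of $G(\AF)$ consider
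\[
 \PP(\varphi)=\int_{[S]}\varphi(s)\xi(s)^{-1}\,ds .
\]
If the local equivariant functionals are unique, then $\PP$ is their
product times a single global constant, and the problem is to decide
when that constant vanishes. For the model of $\GL_6$ that bears their
names, Ginzburg and Rallis \cite[Section~4]{GR} conjectured that the
answer is given by the central exterior cube $L$-value. Wan and Zhang
\cite{WZ} placed this model in a family of ten and made the same
prediction for each member. The central value $L(\frac12,\pi,\rho)$
should be nonzero exactly when the period is nonzero somewhere in the
global packet of $\pi$, inner forms included
\cite[Conjecture~1.9]{WZ}.

This paper treats Models~9 and~10 of that family. The groups are
$\PGSO_{12}$ and $E_7$, and $\rho$ is a half-spin representation and
the representation of dimension $56$, respectively. For the split groups
we prove one implication in both cases. For $\PGSO_{12}$ we prove the
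other implication under a local condition.

\subsection{Related work}

Much of the local theory is in place. Uniqueness for the Archimedean
$\GL_6$ model is proved in \cite{JSZ}, for the unitary similitude model
by Ge, Mukherjee and Zhai \cite{GMZ}, and for the split $p$-adic forms
of Models~6--10 by Ge \cite{Ge}. Multiplicity formulas and cases of the
epsilon dichotomy appear in \cite{WZ,WZeps}. We address the global
question that motivates these results. We do not use them in the proofs.

The global prototype is the trilinear period on $\GL_2^3$. Harris and
Kudla \cite{HK} treated it with Garrett's integral and the Siegel--Weil
formula. Ginzburg and Rallis \cite{GR} began the corresponding analysis
for $\GL_6$, and Cauchi and Gutierrez Terradillos \cite{CG} carried it
out for $\GL_4\times\GL_2$. The same Eisenstein series on $\GSp_6$
represents the $L$-functions for $\GU_6$ \cite{Zh} and for $\GSO_{12}$
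\cite{Gi}. In the direction from periods to $L$-values, Jiang \cite{Ji}
used $G_2$-periods of residual representations of $\Spin_8$. Pollack,
Wan and Zydor \cite{PWZ1} did the same on $E_6$ for the $\GL_6$ model;
see \cite{PWZ2} for other cases. We know of no earlier result in either
direction for Models~9 and~10 over number fields.

Several of our tools come from elsewhere. Passing from the Siegel
Eisenstein series to another degenerate Eisenstein series follows
\cite{KR3,GR,CG}. Our lift is an orthogonal analogue of Ikeda's
construction of Miyawaki lifts \cite{Ik2}. Its Fourier coefficients are
computed in the spirit of \cite{GS} and of the descent of nilpotent
orbits in \cite{GZ}. The subgroup of $E_7$ or $E_8$ used in
Section~\ref{sec:residue} is the analogue of the one in \cite{PWZ1}.
Its orbits are controlled by the rank one induction of Knop \cite{Kn},
used as in \cite{Sa}.

\subsection{Main results}\label{subsec:main-results}

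Let $G$ be the split adjoint group of type $D_6$ or $E_7$. In both cases
$S=\PGL_2\ltimes U$. Here $U$ is the unipotent radical of a parabolic
subgroup with Levi of type $A_1^3$, and $\xi$ is a generic character of
$U$ with stabilizer $\PGL_2$. The cocharacter $t\mapsto\diag(t,1)$ of
$\PGL_2$ is minuscule for $G$, and $\rho$ is the irreducible
representation of the dual group having it as an extreme weight.
Coordinates are given in Sections~\ref{subsec:notation}
and~\ref{subsec:big-group}.

We call $\pi$ tempered if every $\pi_v$ is tempered. We write
$L^\Sigma$ for the partial $L$-function outside a large finite set
$\Sigma$ of places. For tempered $\pi$ the vanishing of
$L^\Sigma(\frac12,\pi,\rho)$ does not depend on $\Sigma$.

\begin{theorem}\label{thm:period-to-L}
Let $G$ be $\PGSO_{12}$ or adjoint $E_7$, and let $\pi$ be a tempered
cuspidal representation of $G(\AF)$. If $\PP$ is nonzero on $\pi$, then
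$L^\Sigma(\frac12,\pi,\rho)\ne0$.
\end{theorem}

A converse for the split group needs a local condition, since in general
the period is expected to live on a quaternionic form. The group
$G=\PGSO_{12}$ contains a Shalika subgroup $\PGSp_6\ltimes\NN$ with a
character $\psi_\NN$. The Siegel degenerate principal series of
$\PGSp_6(F_v)$ at $s=0$ is a sum $R_v^+\oplus R_v^-$, whose summands come
from the split and the nonsplit quaternion algebra
(Section~\ref{subsec:zeta}).

\begin{definition}
The representation $\pi_v$ is of \emph{split type} if
$\Hom_{(\PGSp_6\ltimes\NN)(F_v)}(\pi_v\otimes R_v^-,\psi_\NN)=0$.
At Archimedean places the functionals are required to be continuous.
\end{definition}

This holds at complex places, where $R_v^-=0$. At finite places it holds
for every constituent of a unitary principal series
(Proposition~\ref{prop:principal}). Our main result is the following.

\begin{theorem}\label{thm:L-to-period}
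Let $\pi$ be a globally generic tempered cuspidal representation of
$\PGSO_{12}(\AF)$. Assume that $\pi_v$ is of split type at every place,
or that $F=\Q$ and $\pi_v$ is of split type at every finite place. If
$L^\Sigma(\frac12,\pi,\rho)\ne0$, then $\PP$ is nonzero on a cuspidal
representation $\pi'$ with $\pi'_v\simeq\pi_v$ for almost all $v$.
\end{theorem}

\begin{corollary}\label{cor:equivalence}
Let $\pi$ be a globally generic cuspidal representation of $\PGSO_{12}$
over $\Q$. Suppose that each $\pi_p$ is a constituent of a unitary
principal series, and that every cuspidal representation nearly
equivalent to $\pi$ is tempered. Then $L^\Sigma(\frac12,\pi,\rho)\ne0$
if and only if $\PP$ is nonzero on one of these representations.
\end{corollary}

The corollary applies in level one and allows any tempered generic
$\pi_\infty$. By Arthur's classification \cite{Ar}, its last hypothesis
follows from the temperedness of $\pi$ alone.

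We do not prove the whole conjecture. The quaternionic forms, the
converse for $E_7$, and the Ichino--Ikeda refinement are not treated.
We expect split type to be equivalent to
$\varepsilon(\frac12,\pi_v,\rho)=1$ for generic tempered $\pi_v$, but we
neither prove nor use this.

\subsection{Outline of the proof}

Steps~1--3 prove Theorem~\ref{thm:L-to-period}, and Step~4 proves
Theorem~\ref{thm:period-to-L}.

\paragraph{\textbf{1. The central value as a period.}}
By Ginzburg's integral and the local condition, $\pi$ pairs nontrivially
with the spherical Siegel Eisenstein series of $\PGSp_6$ at $s=0$. This
function is also a Laurent coefficient of the Eisenstein series for the
stabilizer of an isotropic plane. Unfolding the second series gives a
nonzero period of $\pi$.

\paragraph{\textbf{2. An auxiliary copy of $\PGL_2$.}}
After two exchanges of roots, we expand this period along one root
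group. The constant term is a combination of the periods $\PP$. The
other terms are the real difficulty, because they do not unfold to
$\PP$. We show that they are Whittaker coefficients of a function on an
auxiliary $\PGL_2$, which does not lie in $\PGSp_6$. If $\PP$ vanishes
on $\pi$, this function is cuspidal. It therefore pairs with some
cuspidal representation $\tau$ of $\PGL_2$.

\paragraph{\textbf{3. The lift attached to $\tau$.}}
The representation $\tau$ determines a small residual representation of
$\PGSO_{24}$. We use its restriction to $\GSO_{12}\times\GSO_{12}$ as a
kernel. The resulting lift of $\pi$ is cuspidal and nearly equivalent to
$\pi$, and its period $\PP$ unfolds to the pairing found in Step~2.

\paragraph{\textbf{4. The residue method.}}
We view $G$ as a Levi quotient in $E_7$ or $E_8$ and take a $G_2$-period
of truncated Eisenstein series. In place of a list of double cosets, we
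use a local argument at two primes. It shows that this period is the
Laplace transform of an exponential polynomial. One orbit contributes
$\PP$ with exponent $\frac12$, and no other orbit can cancel it. Hence
the Eisenstein series has a pole at $s=\frac12$.

\subsection{Organization of the paper}

Section~\ref{sec:tools} fixes coordinates, recalls Ginzburg's integral,
and proves two general lemmas. Section~\ref{sec:FJ} carries out Steps~1
and~2. Section~\ref{sec:lift} constructs the lift and proves
Theorem~\ref{thm:L-to-period}. Section~\ref{sec:residue} proves
Theorem~\ref{thm:period-to-L} and Corollary~\ref{cor:equivalence}.

\section{Notation and background}\label{sec:tools}

Until Section~\ref{sec:residue}, $G=\PGSO_{12}$. Fix a nontrivial
character $\psi$ of $F\bs\AF$. Automorphic representations are realized
on their smooth vectors, and $R(g)$ denotes right translation. The
similitude character is always written $\lambda$.

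\subsection{Notation}\label{subsec:notation}

For a split quadratic space $W$ we identify $\mathfrak{so}(W)$ with
$\wedge^2W$ by $(u\wedge w)x=(w,x)u-(u,x)w$. We often identify a
unipotent group with its Lie algebra. If $Y\subset W$ is isotropic, then
$U_Y=Y\wedge Y^\perp$ is the unipotent radical of its stabilizer. For
$y\in\Hom(Y,Y^\perp/Y)$ put
\[
 \psi_y(u\wedge w)=\psi\bigl((y(u),w)\bigr),\qquad
 f_y(g)=\int_{[U_Y]}f(ng)\psi_y(n)^{-1}\,dn .
\]
Two Lagrangian subspaces lie in the same family when their intersection
has even codimension in each.

Let $X=Y\oplus Y_0\oplus Y^*$ be a symplectic space of dimension six,
where $Y$ and $Y^*$ are dual isotropic planes. Put $V=X\otimes F^2$,
where $F^2$ has a symplectic basis $e_-,e_+$. Then $V$ is a split
quadratic space, and we take $G=\PGSO(V)$. The planes
\[
 A=Y\otimes e_+,\qquad B=Y\otimes e_-,\qquad C=Y_0\otimes e_+
\]
have duals $A^*=Y^*\otimes e_-$, $B^*=Y^*\otimes e_+$ and
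$C^*=Y_0\otimes e_-$. Put
\[
 \Lambda_V=A\oplus B\oplus C,\qquad V_4=C\oplus C^*,\qquad
 V_8=B\oplus V_4\oplus B^*,\qquad \HH=B\wedge V_4\oplus\wedge^2B .
\]
The Heisenberg group $\HH$ is the group $U_B$ of $\SO(V_8)$.

Fix an isomorphism $Y\simeq Y_0$. It gives identifications
$\iota:A\to B$ and $\iota':B\to C$. The group $U=U_A\cdot\HH\cdot\wedge^2C$
is the unipotent radical of the stabilizer of
$A\subset A\oplus B\subset\Lambda_V$. The character $\xi$ equals
$\psi_\iota$ on $U_A$ and $\psi_{\iota'}$ on $\HH$. On $\wedge^2C$ it is
given by the symplectic form of $Y_0$. An element $a\in\GL(Y)$ acts by
$a$ on each of $A,B,C$, with multiplier $\det a$. This defines
$\PGL_2\subset G$ and $S=\PGL_2\ltimes U$.

The Shalika subgroup is $\PGSp(X)\ltimes\NN$, where
\[
 \NN=\wedge^2(X\otimes e_+)=\wedge^2(A\oplus C\oplus B^*).
\]
The character $\psi_\NN$ is given by the symplectic form of $X$. It agrees
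with $\xi$ on $A\wedge B^*$ and on $\wedge^2C$, and it is trivial on the
other summands. We write $\varphi^\NN$ for the corresponding Fourier
coefficient.

We use the following estimate repeatedly. Suppose $H\subset G$ has no
nontrivial algebraic character. Then $G/H$ is quasi-affine, and the
heights on $[H]$ and $[G]$ are comparable \cite[Proposition~A.1.1]{BP}.
So for every $N$ there is $N'$ such that
\begin{equation}\label{eq:decay}
 |\varphi(hg)|\ll\|h\|_{[H]}^{-N}\|g\|^{N'}
\end{equation}
for a cusp form $\varphi$ and all its derivatives. In particular, a
Fourier expansion along a unipotent group may be integrated term by term
over a semisimple group that normalizes it.

\subsection{Exchange of roots}

Let $D_0,\mathcal X,\mathcal Y$ be unipotent subgroups of $G$, with
$\mathcal X$ and $\mathcal Y$ abelian and meeting $D_0$ trivially. Let
$\theta$ be a character of $[D_0]$. Assume that $\mathcal X$ and
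$\mathcal Y$ normalize $D_0$ and fix $\theta$, that
$[\mathcal X,\mathcal Y]\subset D_0$, and that $\theta([x,y])$ is a
perfect pairing. Extend $\theta$ trivially to $D_0\mathcal X$ and to
$D_0\mathcal Y$. Let $M_0$ be a semisimple subgroup that normalizes the
three groups and fixes $\theta$.

\begin{lemma}\label{lem:exchange}
If the period over $M_0\ltimes D_0\mathcal X$ against $\theta$ vanishes on
a cuspidal representation, then so does the period over
$M_0\ltimes D_0\mathcal Y$.
\end{lemma}
\begin{proof}
By \cite[Lemma~7.1]{GRS}, the two Fourier coefficients satisfy
$\varphi^{D_0\mathcal Y}(m)=\int_{\mathcal Y(\AF)}\varphi^{D_0\mathcal X}(my)\,dy$
for $m\in M_0(\AF)$. By the Dixmier--Malliavin theorem we may assume that
$\varphi=R(\alpha)\varphi_1$ with $\alpha\in C_c^\infty(\mathcal X(\AF))$.
The integrand is then $\widehat\alpha(y)\varphi_1^{D_0\mathcal X}(my)$.
Since $\varphi_1$ is bounded, we may integrate over $[M_0]$ first.
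\end{proof}

\subsection{Borel orbits on a spherical variety}

In this subsection $H$ is a spherical subgroup of an arbitrary connected
reductive group in characteristic zero, and $B$ denotes a Borel subgroup.
Put $B_H=(B\cap H)^\circ$. For a cocharacter $\gamma$ of $B_H$ put
\[
 n(B,\gamma)=\tr(\gamma\,|\,\mathfrak b_H)-\tfrac12\tr(\gamma\,|\,\mathfrak b),
\]
where $\tr(\gamma\,|\,\cdot)$ is the sum of the weights of $\gamma$. Let
$\Gamma\subset H$ be a connected solvable subgroup with a cocharacter
$\gamma$. We say that $B$ is \emph{adapted} to $(\Gamma,\gamma)$ if
$\Gamma\subset B$, the image of $\gamma$ in the torus quotient of $B$ is a
positive coroot, and $n(B,\gamma)=1$.

\begin{lemma}\label{lem:adapted}
Work over an algebraically closed field. Suppose that some $B$ with $BH$
open is adapted to $(\Gamma,\gamma)$. Then every Borel subgroup is adapted
to an $H$-conjugate of $(\Gamma,\gamma)$.
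\end{lemma}
\begin{proof}
We use descending induction on $\dim BH$. If $BH$ is not open, there is a
minimal parabolic $P\supset B$ with $\dim PH>\dim BH$. The group
$P_H=(P\cap H)^\circ$ acts on the projective line of Borel subgroups of
$P$. It fixes $B$, so $P_H=B_H$, and it has an open orbit. Choose $B'$ in
that orbit. By induction we may assume that $B'$ is adapted to
$(\Gamma,\gamma)$. Then $\Gamma\subset B'_H\subset B_H$.

Choose a maximal torus of $B\cap B'$ containing $\gamma$. Let $\beta$ be
the simple root of $B'$ that belongs to $P$, so that $B=s_\beta B'$. The
line $\mathfrak b_H/\mathfrak b'_H\simeq\mathfrak p/\mathfrak b'$ has weight
$-\beta$. Both terms of $n$ therefore change by
$-\langle\beta,\gamma\rangle$, and $n(B,\gamma)=1$. The coroot $\gamma$
stays positive unless $\gamma=\beta^\vee$.

Suppose that $\gamma=\beta^\vee$. Then $P_H$ maps onto the Borel subgroup
of $\PGL_2$ with root $-\beta$. Let $\mathfrak r$ be the intersection of
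$\mathfrak p_H$ with the radical of $\mathfrak p$. Then
$\mathfrak b'_H=\mathfrak r\oplus\Lie\gamma$, so $n(B',\gamma)=1$ gives
$\tr(\gamma\,|\,\mathfrak r)=2$. Filter the radical by $P$-stable
subspaces such that the unipotent radical of $P$ acts trivially on the
quotients. The graded space of $\mathfrak r$ is then a subspace of an
$\mathfrak{sl}_2$-module, stable under $\gamma$ and under the lowering
operator. The weights of such a subspace have sum at most zero. This is a
contradiction.
\end{proof}

We apply the lemma to a split group over a $p$-adic field $F_v$, with $H$
unimodular. If $B$ is defined over $F_v$, then $B_H$ has a split maximal
torus. After conjugating inside $B_H$ we may therefore take $\gamma$ to be
rational, and then
\begin{equation}\label{eq:modulus}
 \delta_{B\cap H}\,\delta_B^{-1/2}(\gamma(t))=|t| .
\end{equation}
The group $H(F_v)$ has finitely many orbits on the flag variety. They give
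a finite filtration of any principal series restricted to $H(F_v)$. By
Frobenius reciprocity \cite{BZ}, an equivariant functional on the graded
piece for $B$ corresponds to a functional on the inducing data. The
latter is $(B\cap H)$-equivariant, with the extra twist
$\delta_{B\cap H}\delta_B^{-1/2}$.

\subsection{Ginzburg's integral and the local condition}\label{subsec:zeta}

Let $I(s)$ be the representation of $\PGSp_6(\AF)$ obtained by normalized
induction from the character $|\det|^s|\lambda|^{-3s/2}$ of the Siegel
parabolic. For a standard section $f$ let $E(g,f,s)$ be its Eisenstein
series, which is holomorphic at $s=0$. Put
\[
 \ZZ(s,\varphi,f)=\int_{[\PGSp_6]}\varphi^\NN(g)E(g,f,s)\,dg .
\]

\begin{theorem}[Ginzburg \cite{Gi}]\label{thm:ginzburg}
Let $\pi$ be globally generic and cuspidal. For factorizable data,
\[
 \ZZ(s,\varphi,f)=
 \frac{L^\Sigma(\frac{s+1}2,\pi,\rho)}{\zeta^\Sigma(s+2)\zeta^\Sigma(2s+2)}
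 \prod_{v\in\Sigma}\ZZ_v(s).
\]
The local integrals $\ZZ_v(s)$ are meromorphic. At any given point, the
local data can be chosen so that they do not vanish.
\end{theorem}

The half-spin representation occurring here has extreme weight
$t\mapsto\diag(t,t,t,1,1,1)\in\PGSp_6$. This is conjugate to the
cocharacter of $\PGL_2$ that defines $\rho$, since the $t$-eigenspaces of
both lie in the family opposite to $\Lambda_V$.

Locally we have $I_v(0)=R_v^+\oplus R_v^-$ \cite{KR1,KR2,LZ}. The summand
$R_v^+$ is irreducible and contains the spherical vector. For finite $v$,
the summand $R_v^-$ is a quotient of the Weil representation of $\Sp_6$ on
$\mathcal S(D^3)$, where $D$ is the quaternion division algebra. For real
$v$ it is the sum of the two constituents attached to the definite
quadratic spaces of dimension four. For complex $v$ it is zero. Let
$f^0\in I(s)$ be the spherical section.

\begin{proposition}\label{prop:spherical}
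Under the hypotheses of Theorem~\ref{thm:L-to-period}, if
$L^\Sigma(\frac12,\pi,\rho)\ne0$ then $\ZZ(0,\varphi,f^0)\ne0$ for some
$\varphi\in\pi$.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:ginzburg}, $\ZZ(0,\varphi,f)\ne0$ for some
$f=\otimes f_v$ with each $f_v$ in $R_v^+$ or $R_v^-$. The pairing
$\ZZ(0,\cdot,\cdot)$ is equivariant under the Shalika subgroup. Hence
$f_v\in R_v^+$ whenever $\pi_v$ is of split type.

Suppose that $F=\Q$ and that $f_v\in R_v^-$ only at the real place. Then
$f$ is incoherent, and $E(\cdot,f,0)$ vanishes on $\Sp_6(\AF)$ by
\cite{KR3}. It vanishes on $\GSp_6(\AF)$ too, because similitudes preserve
each $R_v^\pm$. So in both cases $f\in\bigotimes_vR_v^+$, and this
representation is generated by $f^0$.
\end{proof}

\begin{proposition}\label{prop:principal}
If $v$ is finite and $\pi_v$ is a constituent of a unitary principal
series, then $\pi_v$ is of split type.
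\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:adapted} to the Shalika subgroup $H$. A Borel
subgroup of the parabolic opposite to $\NN$ meets $H$ in the stabilizer of
a flag in $X$. A generic flag is compatible with an orthogonal
decomposition of $X$ into three planes. Its stabilizer in $\Sp_6$ is a
Borel subgroup of the corresponding $\SL_2^3$. Let $\Gamma$ be the Borel
subgroup of one factor, with coroot $\gamma$. This is a simple coroot of
the Borel subgroup of $G$, and $n=2-1=1$.

Thus every rational Borel subgroup of $G$ is adapted to a conjugate of
$(\Gamma,\gamma)$ with $\gamma$ rational. The weight two space of $\gamma$
in $\Lie H$ is a line, so this conjugate of $\Gamma$ is rational as well.
Since $\pi_v$ is a quotient of the principal series, a nonzero element of
the Hom space gives a nonzero functional on $R_v^-$ for one of the orbits.
That functional is invariant under the unipotent radical of $\Gamma$. By
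\eqref{eq:modulus}, $\gamma(t)$ acts on it by a scalar of absolute value
$|t|$.

On $\mathcal S(D^3)$ the unipotent radical acts through the reduced norm
of one coordinate. As $D$ is anisotropic, an invariant functional is
supported where this coordinate vanishes. There $\gamma(t)$ acts by
$|t|^2$, which is a contradiction.
\end{proof}

\section{From the central value to a Fourier--Jacobi period}\label{sec:FJ}

In this section $\pi$ is cuspidal, and $\ZZ(0,\cdot,f^0)$ is nonzero on
$\pi$. We show that either $\PP$ is nonzero on $\pi$, or a certain
Fourier--Jacobi coefficient of $\pi$ pairs with a cusp form on $\PGL_2$.

\subsection{A second Eisenstein series}

Let $Q_2\subset\PGSp(X)$ be the stabilizer of $Y$, with unipotent radical
$N_2$. Its Levi subgroup contains the semisimple group
\[
 M_0=\{(a,k)\in\GL(Y)\times\GL(Y_0):\det a=\det k\}/\mathbb G_m .
\]
It acts by $a$ on $A$ and $B$, and by $k$ on $C$.

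\begin{lemma}\label{lem:second-series}
The period over $M_0\ltimes N_2\NN$ against $\psi_\NN$ is nonzero on $\pi$.
\end{lemma}
\begin{proof}
Let $E(\nu)$, $\nu\in\C^3$, be the spherical Borel Eisenstein series of
$\PGSp_6$. Let $\zeta^*$ be the completed zeta function, normalized by
$\zeta^*(x)=\zeta^*(1-x)$. Put $x_\alpha=\langle\nu,\alpha^\vee\rangle$ and
\[
 E^\sharp(\nu)=\prod_{\alpha>0}(x_\alpha^2-1)\zeta^*(x_\alpha+1)\cdot E(\nu).
\]
This function is invariant under the Weyl group. Its constant term along
the Borel subgroup has at most simple poles along the walls
$x_\alpha=0$, and the invariance removes them. Hence $E^\sharp$ is entire
\cite[IV.1.9]{MW}.

On the line $\nu=(s+1,s,s-1)$ we have $E^\sharp=a(s)E(\cdot,f^0,s)$. Up to
a nonzero constant,
\[
 a(s)=\prod_{x\in\{2s+1,\,2s,\,2s-1,\,s+1,\,s,\,s-1\}}(x^2-1)\zeta^*(x+1).
\]
At $s=0$ two factors have simple zeros, two have simple poles, and two are
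finite and nonzero. So $a(0)$ is finite and nonzero.

On the line $\nu=(s+\frac12,s-\frac12,1)$, the function $E^\sharp$ is a
meromorphic multiple of the spherical Eisenstein series $E_2(s)$ induced
from a character of $Q_2$. This line contains $(1,0,1)$, which is Weyl
conjugate to $(1,0,-1)$. Therefore $\int_{[\PGSp_6]}\varphi^\NN E_2(s)$ is
not identically zero for some $\varphi$. Unfold it for large $\Ree s$.
Since $M_0N_2$ is the kernel of the character $\det a/\det k$ of $Q_2$,
the stated period appears as an inner integral.
\end{proof}

\subsection{Exchange of roots and the degenerate terms}

Put
\[
 D=\wedge^2\Lambda_V\oplus A\wedge B^*\oplus A\wedge C^*
  =U_A\oplus B\wedge C\oplus\wedge^2B\oplus\wedge^2C .
\]
Identify $\wedge^2B$ and $\wedge^2C$ with $\mathbb G_a$, the latter by the
symplectic form. For $b,t\in F$ let $\psi_{b,t}$ be the character of $[D]$
that equals $\psi_\iota$ on $U_A$, is trivial on $B\wedge C$, and equals
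$\psi(b\,\cdot)$ on $\wedge^2B$ and $\psi(t\,\cdot)$ on $\wedge^2C$. It is
fixed by $M_0$. Let $\JJ_{b,t}$ be the period over $M_0\ltimes D$ against
$\psi_{b,t}$.

\begin{lemma}\label{lem:two-terms}
At least one of $\JJ_{0,1}$ and $\JJ_{1,1}$ is nonzero on $\pi$.
\end{lemma}
\begin{proof}
The Lie algebra of $N_2\NN$ is
$\wedge^2(A\oplus C\oplus B^*)\oplus\mathfrak s\oplus\mathfrak s'$. Here
$\mathfrak s\subset A\wedge B$ is the three-dimensional symmetric part, and
$\mathfrak s'$ is the graph of an isomorphism $A\wedge C^*\to B\wedge C$.

Apply Lemma~\ref{lem:exchange} twice. First take $\mathcal Y=\wedge^2B^*$,
and let $\mathcal X$ be the $M_0$-stable complement of $\mathfrak s$ in
$A\wedge B$. Then take $\mathcal Y=C\wedge B^*$ and
$\mathcal X=A\wedge C^*$. Each time $D_0$ is the sum of the other
summands. In both steps $[\mathcal X,\mathcal Y]\subset A\wedge B^*$ and
the pairing is perfect. Also $[\mathcal X,D_0]$ lies in the part of
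$A\wedge\Lambda_V$ contained in $D_0$, where the character is trivial.

The resulting group is $D$ with the summand $\wedge^2B$ omitted. Fourier
expansion along $\wedge^2B$ shows that $\sum_{b\in F}\JJ_{b,1}$ is nonzero
on $\pi$. Conjugation by $\GL(Y)(F)\subset\Sp(X)(F)$ permutes the nonzero
values of $b$ transitively.
\end{proof}

\begin{lemma}\label{lem:degenerate}
If $\PP$ vanishes on $\pi$, then so do $\JJ_{0,1}$ and $\JJ_{1,0}$.
\end{lemma}
\begin{proof}
For $\JJ_{0,1}$, expand along $U/D=B\wedge C^*$. The characters are indexed
by $x\in\Hom(B,C)$. Collect them into $M_0(F)$-orbits, and unfold each
orbit to an integral over its stabilizer.

If $x$ is invertible, the stabilizer with its character is conjugate to
$(S,\xi)$, so the term vanishes. If $x=0$, the character is trivial on
$U_{A\oplus B}$, and the term vanishes by cuspidality. Suppose that $x$ has
image $Fc_1$. Choose a basis $c_1,c_2$ of $C$, with dual basis
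$c_1^*,c_2^*$. The stabilizer in $M_0$ contains the normal subgroup
$c_1\wedge c_2^*$. The inner integral therefore includes $\wedge^2\Lambda$,
where $\Lambda=A\oplus B\oplus\langle c_1,c_2^*\rangle$. The character is
trivial on this unipotent radical, so the term vanishes by cuspidality.

For $\JJ_{1,0}$, apply Lemma~\ref{lem:exchange} with
$D_0=\wedge^2\Lambda_V\oplus A\wedge B^*$, $\mathcal Y=A\wedge C^*$ and
$\mathcal X=C\wedge B^*$. This is allowed because
$[\mathcal X,D_0]\subset C\wedge\Lambda_V$, where $\psi_{1,0}$ is trivial.
Now expand along $C\wedge A^*$. This completes the unipotent radical for
the flag $C\subset C\oplus A\subset\Lambda_V$, and the characters are
indexed by $x\in\Hom(C,A)$.

Invertible $x$ again give conjugates of $(S,\xi)$. For $x=0$ the character
is trivial on $U_C$. If $x$ has kernel $Fc_1$, the stabilizer contains the
normal subgroup $c_1\wedge c_2^*$. The inner integral then includes
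$U_{Fc_1}$ with the trivial character. All terms vanish.
\end{proof}

\subsection{The auxiliary group $\PGL_2$}\label{subsec:auxiliary}

Since $V_4=Y_0\otimes F^2$, every element of $\GSO(V_4)$ has the form
$k\otimes h$ with $k\in\GL(Y_0)$ and $h\in\GL_2$. Put
\[
 M_1=\{(a,r)\in\GL(Y)\times\GSO(V_4):\det a=\lambda(r)\}/\mathbb G_m .
\]
This semisimple subgroup of $G$ acts by $a$ on $A$ and $B$, and by $r$ on
$V_4$. It fixes $\psi_\iota$ and the center of $\HH$. The map
$(a,k\otimes h)\mapsto h$ identifies $M_1/M_0$ with $\PGL_2$, and it is
surjective on rational and adelic points. The subgroup $\wedge^2C$ maps
onto the upper unipotent subgroup.

We have $B\wedge V_4=(B\otimes Y_0)\otimes F^2$, and $B\otimes Y_0$ is a
split quadratic space of dimension four. So $M_1$ acts through the
similitude dual pair $(\GSO(B\otimes Y_0),\GL_2)$. Let $\omega$ be the
usual Weil representation of $\HH(\AF)\rtimes M_1(\AF)$ for this pair, with
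central character $\psi$ \cite{HK}. We realize it on Schwartz functions on
$\HH(\AF)$ that are left invariant under $(B\wedge C)(\AF)$. In this model
the stabilizer of $C$ in $M_1$ acts by conjugation, times the positive
factor that makes the action unitary. Let $\theta_\phi$ be the theta
series of $\phi\in\omega$, and put
\[
 \FJ(\varphi,\phi)(r)=\int_{[\HH]}\varphi_\iota(ur)\overline{\theta_\phi(ur)}\,du,
 \qquad r\in M_1(\AF).
\]
By \eqref{eq:decay} this function decreases rapidly on $[M_1]$.

\begin{proposition}\label{prop:auxiliary}
Suppose that $\PP$ vanishes on $\pi$. Then there are a cuspidal
representation $\tau$ of $\PGL_2(\AF)$ and vectors $\varphi\in\pi$,
$\phi\in\omega$ and $\eta\in\tau$ such that
\begin{equation}\label{eq:auxiliary}
 \int_{[M_1]}\FJ(\varphi,\phi)(r)\,\eta(r)\,dr\ne0 .
\end{equation}
\end{proposition}
\begin{proof}
The function $\Phi(r)=\int_{[M_0]}\FJ(\varphi,\phi)(mr)\,dm$ is smooth and
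rapidly decreasing on $[\PGL_2]$. Unfolding the theta series gives
\[
 \int_{[\wedge^2C]}\Phi(n)\psi(-tn)\,dn
 =\int_{(B\wedge C^*)(\AF)}\JJ_{1,t}(R(x)\varphi)\,\overline{\phi(x)}\,dx
 \qquad(t\in F).
\]
By Lemmas~\ref{lem:two-terms} and~\ref{lem:degenerate}, $\JJ_{1,1}$ is
nonzero on $\pi$, while $\JJ_{1,0}$ vanishes. The case $t=1$ shows that
$\Phi\ne0$ for some $(\varphi,\phi)$. The case $t=0$, applied to all
translates of $(\varphi,\phi)$, shows that $\Phi$ is cuspidal. Hence $\Phi$
pairs nontrivially with some cuspidal representation.
\end{proof}

\section{The lift attached to a cusp form on \texorpdfstring{$\PGL_2$}{PGL(2)}}
\label{sec:lift}

Fix a cuspidal representation $\tau$ of $\PGL_2(\AF)$. For almost all $v$,
the representation $\tau_v$ is induced from $\chi_v(t_1/t_2)$, where
$\chi_v$ is unramified and $|\chi_v|=|\cdot|^{\sigma_v}$ with
$|\sigma_v|<\frac12$. We construct a kernel from $\tau$, and we show that
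it converts \eqref{eq:auxiliary} into the period $\PP$.

\subsection{Degenerate principal series}

In this subsection we work over one such $F_v$ and drop the index. Let $W$
be split of dimension $2n$, with $n$ even, and fix a family of Lagrangians.
Let $I_W(\chi)$ be the normalized induction to $\GSO(W)$ of the character
$\chi(\det_\Lambda\cdot\lambda^{-n/2})$ of the stabilizer of a Lagrangian
$\Lambda$ in this family. Its central character is trivial. Its restriction
to $\SO(W)$ is irreducible, because $|\sigma|<\frac12$ \cite{Ja,Ya}.

Let $Z\subset W$ be isotropic of dimension $k$, and let
$y\in\Hom(Z,Z^\perp/Z)$ have image $\Delta$. Write $J_y$ for the
$(U_Z,\psi_y)$-coinvariants of $I_W(\chi)$.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item If $\Delta$ is not isotropic, then $J_y=0$. If $\Delta$ is isotropic,
then the subgroup $U_\Delta$ of $\SO(Z^\perp/Z)$ acts trivially on $J_y$.
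\item Suppose that $k=2$, that $y$ is injective, and that $\Delta$ is
isotropic. Then the stabilizer of $y$ in the Levi subgroup acts on $J_y$ as
$I_{\Delta^\perp/\Delta}(\chi)$, twisted by a power of $|\det_Z/\lambda|$.
The family on $\Delta^\perp/\Delta$ is that of $\Lambda/(Z+\Delta)$, where
$\Lambda\supset Z+\Delta$ lies in the given family.
\item As a representation of $\SO(Z^\perp/Z)$, the module $J_0$ has a finite
filtration by Siegel degenerate principal series. Their characters are
$\chi|\cdot|^{j-k/2}$ with $0\le j\le k$.
\item Let $W=V_8$, with the family of $B\oplus C$, and let $M_1$ act on $V_8$
by $(a,r)$. For the inverse of the central character of $\omega$, the
$\wedge^2B$-coinvariants of $I_W(\chi)$ form the representation
$\overline\omega\otimes\tau_v$ of $\HH\rtimes M_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Filter the sections according to $j=\dim(\Lambda\cap Z)$. Let
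$\overline\Lambda$ be the image of $\Lambda\cap Z^\perp$ in $Z^\perp/Z$; it
is Lagrangian. The $U_Z$-orbits are indexed by the pairs
$(\Lambda\cap Z,\overline\Lambda)$. The stabilizer of $\Lambda$ in $U_Z$ is
\[
 (\Lambda\cap Z)\wedge Z^\perp+Z\wedge(\Lambda\cap Z^\perp).
\]
The character $\psi_y$ is trivial on it exactly when $y(\Lambda\cap Z)=0$
and $\Delta\subset\overline\Lambda$. By \cite{BZ}, each graded piece of
$J_y$ is the space of compactly supported sections of a line bundle on the
set of pairs satisfying these conditions. The fibers are given by
integration over the $U_Z$-orbits.

There are no such pairs unless $\Delta$ is isotropic. In that case
$U_\Delta$ fixes every pair and acts trivially on the fibers. A smooth
action of a $p$-adic unipotent group that is trivial on the graded pieces
of a finite filtration is trivial. This proves~(1).

For $y=0$, the group $\GL(\overline\Lambda)$ acts on the fiber by
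$\chi(\det)|\det|^{(n-1)/2-(k-j)}$. The second term of the exponent is the
Jacobian on the orbit. This proves~(3). In~(2) only $j=0$ occurs, and the
same computation gives the exponent $(n-5)/2$ on
$\GL(\overline\Lambda/\Delta)$. This is the normalized exponent for
$\Delta^\perp/\Delta$. For similitudes take
$\Lambda=Z^*\oplus\overline\Lambda$, which lies in the family of
$Z\oplus\overline\Lambda$. An element of the stabilizer of $y$ has
determinant $\lambda^2$ on $Z^*\oplus\Delta$. Hence
$\det_\Lambda\lambda^{-n/2}=\det_{\overline\Lambda/\Delta}\lambda^{-(n-4)/2}$.
What remains is a positive character that is trivial on the center. It is
a power of $|\det_Z/\lambda|$.

In~(4), the Lagrangians meeting $B$ are fixed by $\wedge^2B$ and do not
contribute. The others form the $\HH\rtimes M_1$-orbit of $B^*\oplus C$. So
the module is induced from $\HH\rtimes M_{1,C}$, where $M_{1,C}$ is the
stabilizer of $C$. The inducing representation is $\overline\omega$ twisted
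by a character of $M_{1,C}$. On $h=\diag(t_1,t_2)$ this character is
$\chi(t_1/t_2)$ times a power of $|t_1/t_2|$. On $\diag(t,t^{-1})$ the
normalized induction contributes $|t|^3$, and $\omega$ accounts for
$|t|^2$. The power is therefore $\frac12$, as required.
\end{proof}

Now let $V'$ be a copy of $V$ with its form negated, and put
$W=V\oplus V'$. Primes denote the copies of the objects of
Section~\ref{subsec:notation}. We use the family of
$\Lambda_V\oplus\Lambda_{V'}$. It contains the diagonal, since these two
Lagrangians meet in dimension six.

\begin{lemma}\label{lem:doubling}
Let $\pi_v$ be unramified and tempered.
\begin{enumerate}
\item If $Z\subset V'$ is isotropic and nonzero, then
$\Hom_{\SO(V)}(\pi_v\otimes J_0,\C)=0$.
\item Let $\pi'_v$ be an irreducible representation of $\GSO(V')$. Suppose
there is a nonzero map $\pi_v\otimes I_W(\chi)\to\pi'_v$ that is
equivariant under the pairs $(g,g')$ with $\lambda(g)=\lambda(g')$. Then
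$\pi'_v\simeq\pi_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a degenerate principal series of $\SO(V\oplus V'')$, where
$\dim V''=12-2k$, with character $\chi|\cdot|^m$. For~(2) we have $k=m=0$.
For~(1), Lemma~\ref{lem:local}(3) gives $k\ge1$ and $m\in\frac k2+\mathbb Z$.

Let $\Lambda$ be a Lagrangian, and put $t=\dim(\Lambda\cap V)\ge k$. The
stabilizer of $\Lambda$ in $\SO(V)$ is $\GL_t\ltimes U_{\Lambda\cap V}$.
Suppose that $t>0$ and that the orbit of $\Lambda$ carries an invariant
pairing with $\pi_v$. Then the normalized Jacquet module of $\pi_v$ has a
quotient on which $\GL_t$ acts by
\[
 \chi(\det)^{-1}|\det|^{-m+(k-t)/2}.
\]
The cuspidal support of $\pi_v$ is unitary, so this is impossible for
$t\ge2$. For $t=1$ the exponent $-m+(k-1)/2$ lies in $\frac12+\mathbb Z$.
Since $|\sigma|<\frac12$, the character is again not unitary. By
localization \cite[Theorem~6.9]{BZ}, the strata with $t>0$ carry no
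invariant pairing. This proves~(1).

In~(2) the map must therefore be nonzero on the open orbit, which is the
orbit of the diagonal. Its stabilizer is the diagonal copy of $\GSO(V)$,
on which $\det\cdot\lambda^{-6}=1$. Frobenius reciprocity gives
$\pi'_v\simeq\pi_v$.
\end{proof}

\subsection{The kernel and the lift}

Consider the Eisenstein series on $\PGSO(W)$ induced from
$\tau|\det|^{s_1}\otimes\dots\otimes\tau|\det|^{s_6}$, twisted by the power
of $|\lambda|$ that makes the central character trivial. The Levi subgroup
$\GL_2^6$ is taken inside $\GL(\Lambda_V\oplus\Lambda_{V'})$. The constant
term is governed by $L(s_i\pm s_j,\tau\times\tau)$ and $\zeta(2s_i)$. The
only singular hyperplanes through $s=(\frac{11}2,\frac92,\dots,\frac12)$
are the six hyperplanes $s_i-s_{i+1}=1$ and $2s_6=1$. The iterated residue
at this point is a nonzero automorphic representation $\II$, whose local
components are the Langlands quotients; compare \cite{JLZ}. Changing six
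signs in the Satake parameter shows that
\[
 \II_v\simeq I_W(\chi_v)\qquad\text{for almost all }v .
\]

Lemma~\ref{lem:local}(1) and strong approximation have the following
consequence for $f\in\II$ and rational $y$.
\begin{equation}\label{eq:small}
 \begin{gathered}
 f_y=0\ \text{ unless the image $\Delta$ of $y$ is isotropic,}\\
 \text{and then $f_y$ is left invariant under $U_\Delta(\AF)$.}
 \end{gathered}
\end{equation}
The same holds for any space of automorphic functions on a smaller
orthogonal group that is isotypic, at one place, for a representation
$I(\chi_v)$.

Let $\pi$ be tempered and cuspidal. For $\varphi\in\pi$ and $f\in\II$ define
\[
 \Theta(\varphi,f)(g')=\int_{[\SO(V)]}\varphi(g_1g)f(g_1g,g')\,dg_1,
 \qquad \lambda(g)=\lambda(g').
\]
This is a smooth function of uniform moderate growth on $[\PGSO(V')]=[G]$.

\begin{proposition}\label{prop:cuspidal}
The function $\Theta(\varphi,f)$ is cuspidal. Every cuspidal representation
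to which it has nonzero projection is nearly equivalent to $\pi$.
\end{proposition}
\begin{proof}
Let $Z\subset V'$ be isotropic and nonzero. The constant term of $f$ along
the unipotent radical for $Z$ in $\SO(V')$ is $\sum_{y\in\Hom(Z,V)}f_y$. By
\eqref{eq:small}, only $y$ with isotropic image $\Delta$ occur.

If $y\ne0$, unfold the sum over its $\SO(V)(F)$-orbit. The stabilizer
contains the unipotent radical for $\Delta$ in $\SO(V)$ as a normal
subgroup. By \eqref{eq:small} this subgroup fixes $f_y$, so the term
vanishes because $\varphi$ is cuspidal. The term $y=0$ vanishes by
Lemma~\ref{lem:doubling}(1). The second assertion follows from
Lemma~\ref{lem:doubling}(2).
\end{proof}

\subsection{A Fourier coefficient of the kernel}

We compute the $(U',\xi')$-coefficient of $f$ in three steps. On $V'$ we
write $\iota:A'\to B'$ and $\iota':B'\to C'$ for the isomorphisms that
define $\xi'$.

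Choose an isomorphism $y_1:A'\to A$. Let $\Delta_1\subset A\oplus B'$ be the
image of $y_1+\iota$, and put $f_1=f_{y_1+\iota}$. Inside $V\oplus V_8'$ put
\[
 W_1=\Delta_1^\perp/\Delta_1,\qquad Z_1=(A\oplus B')/\Delta_1 .
\]
Then $\dim W_1=16$ and $Z_1^\perp/Z_1=V_8\oplus V_4'$. The groups
$U_A\subset\SO(V)$ and $\HH'$ fix $y_1+\iota$. They map isomorphically onto
$Z_1\wedge V_8\oplus\wedge^2Z_1$ and $Z_1\wedge V_4'\oplus\wedge^2Z_1$,
respectively. By \eqref{eq:small}, we may take Fourier coefficients of
$f_1$ along subgroups of $\SO(W_1)$.

Identify $Z_1$ with $B'$, and choose an isomorphism $y_2:Z_1\to B$. Let
$\Delta_2\subset B\oplus C'$ be the image of $y_2+\iota'$, and put
$f_2=(f_1)_{y_2+\iota'}$. Inside $V_8\oplus V_4'$ put
\[
 W_2=\Delta_2^\perp/\Delta_2,\qquad Z_2=(B\oplus C')/\Delta_2 .
\]
The space $W_2$ is identified with $V_8$, and $Z_2$ with $B$. Under this
identification $\wedge^2C'$ maps onto the center of $\HH$. Put
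\[
 f_3(g)=\int_{[\wedge^2C']}f_2(zg)\xi'(z)^{-1}\,dz .
\]

We choose $y_2$, in terms of $y_1$, so that $f_3$ transforms under $U_A$ by
$\psi_\iota^{-1}$. We then choose $\det y_1$ so that $f_3$ transforms under
$\wedge^2B$ by $\psi^{-1}$. The maps $y_1$ and $y_2$ identify $\GL(Y)$ with
the copy of $\GL_2$ that defines the model on $V'$. Letting $(a,r)\in M_1$
act on $V'$ through $a$ embeds $M_1$ in $\PGSO(W)$. This subgroup fixes all
three characters. Finally put
\[
 J=\SO(V_4)\ltimes(U_A\HH)\subset\SO(V).
\]

\begin{lemma}\label{lem:coefficient}
For $f\in\II$,
\[
 \int_{[U']}f(ug)\xi'(u)^{-1}\,du=\sum_{\gamma\in J(F)\bs\SO(V)(F)}f_3(\gamma g).
\]
\end{lemma}
\begin{proof}
The integral over the unipotent radical for $A'$ in $\SO(V')$ equals
$\sum_{y\in\Hom(A',V)}f_{y+\iota}$. By \eqref{eq:small}, only $y$ with
isotropic image occur. If $y$ is not injective, the image $\Delta$ of
$y+\iota$ contains a line $\ell\subset B'$. Then
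$\ell\wedge V_4'\subset U_\Delta$ fixes $f_{y+\iota}$, while $\xi'$ is
nontrivial on this group. So the term disappears on integrating over
$[\HH']$. The injective $y$ form the $\SO(V)(F)$-orbit of $y_1$, and the
stabilizer is $\SO(V_8)\ltimes U_A$.

Next, the integral of $f_1$ over $[\HH']$ against $\xi'^{-1}$ equals
$\sum_{y\in\Hom(Z_1,V_8)}(f_1)_{y+\iota'}$. By Lemma~\ref{lem:local}(2),
the property \eqref{eq:small} applies to $f_1$, so only $y$ with isotropic
image occur. If $y$ is not injective, the image $\Delta$ of $y+\iota'$
meets $C'$. Then $\wedge^2C'\subset U_\Delta$, and the term disappears on
integrating over $[\wedge^2C']$. The injective $y$ form the
$\SO(V_8)(F)$-orbit of $y_2$, and the stabilizer is $\SO(V_4)\ltimes\HH$.
\end{proof}

\begin{lemma}\label{lem:descent}
For $f\in\II$ and $\phi\in\omega$ put
\[
 \eta_{f,\phi}(r)=\int_{[\HH]}f_3(ur)\theta_\phi(ur)\,du,\qquad r\in M_1(\AF).
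\]
These functions factor through $\PGL_2(\AF)$ and span a dense subspace of
$\tau$.
\end{lemma}
\begin{proof}
We first show that they are not all zero, by Howe's argument on ranks
\cite{Ho}. Take a nonzero translation invariant space of automorphic
functions on $\SO(2n)$, with $n=12$ or $8$, that is isotypic for
$I(\chi_v)$. Let $N=\wedge^2\Lambda$, with $\Lambda$ in the given family.
The sections supported on the big cell give
$C_c^\infty(N(F_v))\subset I(\chi_v)$. So a nonzero test function on
$N(F_v)$, whose Fourier transform is supported on nondegenerate forms, does
not annihilate the space. Hence some function in the space has a nonzero
Fourier coefficient along $N$ at a nondegenerate form $T$.

Choose a $T$-isotropic plane $Z\subset\Lambda$. The coefficient along
$Z\wedge\Lambda$ is then nonzero. It is a sum of coefficients along $U_Z$
indexed by injective maps $y$, and the nonzero terms have isotropic image.
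All injective $y$ with isotropic image are conjugate. Applying this twice,
with Lemma~\ref{lem:local}(2), we find $f$ with $f_2\ne0$. The group
$\wedge^2Z_2$ acts nontrivially on $I_{W_2}(\chi_v)$, and its nontrivial
automorphic characters are conjugate. So $f_3\ne0$ for some $f$, and then
some $\eta_{f,\phi}$ is nonzero.

Now apply Lemma~\ref{lem:local}(2) twice and then
Lemma~\ref{lem:local}(4). The successive families are those of
$Z_1\oplus B\oplus C'\oplus C$ and $Z_2\oplus C$, and the twists are trivial
on $M_1$. Thus the span of the $\eta_{f,\phi}$ is $\tau_v$-isotypic for
almost all $v$. In particular it is fixed by $M_0(F_v)$ for these $v$, and
hence by $M_0(\AF)$, by weak approximation.

It remains to see that $\eta=\eta_{f,\phi}$ is cuspidal. Suppose not.
Project its constant term to a character of the norm one idele classes on
which it is nonzero. This gives a function of $\log|t|$ that satisfies a
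linear difference equation of step $\log q_v$ for almost every $v$. Two of
the steps are incommensurable, so the function is an exponential
polynomial. Then $\tau$ has the Hecke eigenvalues of an Eisenstein series
at almost all places, contrary to \cite{JS}. So $\eta$ is cuspidal, and it
lies in $\tau$ by strong multiplicity one. The span is nonzero and
translation invariant, hence dense.
\end{proof}

\subsection{The period of the lift}

Put
\[
 \mathcal Y(\varphi,f)=\int_{[M_1]}\int_{[\HH]}\varphi_\iota(ur)f_3(ur)\,du\,dr .
\]

\begin{proposition}\label{prop:unfolding}
Up to a positive constant,
\begin{equation}\label{eq:unfolding}
 \PP(\Theta(\varphi,f))=\int_{J(\AF)\bs\SO(V)(\AF)}
 \mathcal Y(R(g)\varphi,R(g)f)\,dg ,
\end{equation}
and the integral converges absolutely. If $\mathcal Y$ is not identically
zero, then neither is $\PP\circ\Theta$.
\end{proposition}
\begin{proof}
Fix a point of the group $\PGL_2(\AF)\subset S'(\AF)$. The series in
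Lemma~\ref{lem:coefficient} converges absolutely with moderate growth, so
we may unfold it against $\varphi$. The map $(a,r)\mapsto a$ identifies
$M_1/\SO(V_4)$ with this $\PGL_2$. Moreover $M_1$ normalizes $J$ with
trivial modulus. Integrating over $[\PGL_2]$ therefore gives
\eqref{eq:unfolding}, provided that the integral over $(g,r)$ converges
absolutely.

Write $g=m(a_1,a_2)k$, with $a_1\in\GL(A)$, $a_2\in\GL(B)$, and $k$ in a
maximal compact subgroup. By \eqref{eq:decay}, the inner integral over
$[\HH]$ is bounded by $\|r\|^{-N}\|g\|^{N'}$, where $N$ is as large as we
wish. For given $N$, the exponent $N'$ is the same for all derivatives of
$\varphi$ and $f$.

We now use the smoothness of $f$ along $A'\wedge V$, and that of $\varphi$
along $A\wedge B^*$ and $\wedge^2B$. At the Archimedean places we integrate
by parts, and at the finite places we get support conditions. This inserts
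any negative power of the heights of
\[
 a_1^{-1},\qquad a_2^{-1}a_1,\qquad \det a_2 .
\]
These three quantities define a closed embedding of $\GL_2\times\GL_2$ in
affine space. Hence the integrand decreases rapidly in $g$.

Suppose that \eqref{eq:unfolding} vanishes for all $\varphi$ and $f$.
Replacing $f$ by $R(x)f$, with $x\in(A'\wedge V)(\AF)$, multiplies the
integrand by $\psi_{g^{-1}y_1}(x)$. So the finite measure on
$\Hom(A',V)(\AF)$ obtained by pushing forward along $g\mapsto g^{-1}y_1$
has zero Fourier transform. It therefore vanishes. By continuity, the
integral over the fiber
\[
 (\SO(V_4)\HH)(\AF)\bs\SO(V_8)(\AF)
\]
vanishes for all $\varphi$ and $f$. In this integral, replacing $\varphi$ by
$R(x)\varphi$, with $x\in U_A(\AF)$, multiplies the integrand by
$\psi_{g^{-1}\iota}(x)$. The map $g\mapsto g^{-1}\iota$ is injective on the
fiber. The same argument now gives $\mathcal Y(\varphi,f)=0$.
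\end{proof}

\subsection{Proof of Theorem~\ref{thm:L-to-period}}

If $\PP$ is nonzero on $\pi$, take $\pi'=\pi$. Otherwise
Propositions~\ref{prop:spherical} and~\ref{prop:auxiliary} give
$\tau,\varphi,\phi,\eta$ satisfying \eqref{eq:auxiliary}. Form $\II$ from
this $\tau$. By Lemma~\ref{lem:descent} we may assume that
$\eta=\eta_{f,\phi'}$ for some $f\in\II$ and $\phi'\in\omega$.

Convolve $f$ on the right, over $\HH(\AF)$ modulo its center, with the
matrix coefficient of $\omega$ attached to $\phi$ and $\phi'$. This is a
Schwartz function, so the result lies in $\II$. By the orthogonality
relations for the Heisenberg group \cite[\S1]{Ik1}, its coefficient $f_3$
restricts to $\HH(\AF)M_1(\AF)$ as
\[
 ur\longmapsto\overline{\theta_\phi(ur)}\,\eta_{f,\phi'}(r).
\]
For this vector, $\mathcal Y$ equals the integral \eqref{eq:auxiliary}, so
it is nonzero.

By Proposition~\ref{prop:unfolding}, some lift $\Theta$ has
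$\PP(\Theta)\ne0$. By Proposition~\ref{prop:cuspidal}, $\Theta$ is a
uniformly convergent sum of cusp forms that lie in representations nearly
equivalent to $\pi$. One of them has nonzero period. \qed

\section{From the period to the central value}\label{sec:residue}

In this section $G$ has type $D_6$ or $E_7$, and $\pi$ is a tempered
cuspidal representation on which $\PP$ is nonzero. We show that an
Eisenstein series induced from $\pi$ has a pole at $s=\frac12$.

\subsection{The ambient group}\label{subsec:big-group}

Let $\mathbb O$ be the split octonions. Let $\mathbb J$ be the Jordan
algebra of Hermitian $3\times3$ matrices over $M_2(F)$ or over $\mathbb O$.
A subscript $0$ denotes the trace zero part. Tits' construction gives the
split Lie algebra
\[
 \widetilde{\mathfrak g}=\mathfrak g_2\oplus\Der\mathbb J\oplus\mathbb O_0\otimes\mathbb J_0
\]
of type $E_7$ or $E_8$. Let $\tG$ be its adjoint group.

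Choose a principal $\mathfrak{sl}_2$-triple $(e,h,e^-)$ in $\Der\mathbb J$,
which is split of type $C_3$ or $F_4$. Under this triple, $\mathbb J_0$ is a
sum of two irreducible modules, of dimensions $5,9$ or $9,17$. The
$h$-grading defines a parabolic subgroup $Q=LU_Q$. The derived group of $L$
has type $D_4$ and contains $G_2$ in the standard way. The Killing pairing
with $e^-$ defines a character $\widetilde\xi$ of $[U_Q]$. It extends
trivially to $\tS=G_2\ltimes U_Q$.

A long coroot $\vartheta^\vee$ of $G_2$ is also a coroot of $\tG$. It
defines the Heisenberg parabolic $P=MN$, and the root $\vartheta$ is a
character of $M$. We have
\[
 \mathfrak m=F\vartheta^\vee\oplus\Der\mathbb J\oplus\mathfrak{sl}_2\otimes\mathbb J,
 \qquad \mathfrak n=\mathfrak n_1\oplus\mathfrak n_2,\qquad
 \mathfrak n_1=F^4\oplus F^2\otimes\mathbb J_0,\qquad \dim\mathfrak n_2=1 .
\]
The quotient $M/Z(M)$ is $G$. The image of $(\tS\cap M,\widetilde\xi)$ in
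$G$ is the model $(S,\xi)$. In type $D_6$ the element $e$ has Jordan type
$(6,6)$, and this is the model of Section~\ref{subsec:notation}. The coroot
of an extreme root of $F^4$ projects to a fundamental coweight of $\PGL_2$.
Hence the dual group of $G$ acts by $\rho$ on the dual counterpart of
$\mathfrak n_1$.

Write $\delta_P=|\vartheta|^{2\varrho}$, so that
$4\varrho=\dim\mathfrak n_1+2$. The $h$-weight zero part of $\mathfrak n_1$
has dimension $8$. So $\vartheta^\vee$ has trace
$6+\frac12(\dim\mathfrak n_1-8)=2\varrho+1$ on $\Lie(\tS\cap N)$. This gives
\begin{equation}\label{eq:half}
 \delta_{\tS\cap P}=|\vartheta|^{\varrho+1/2}.
\end{equation}

The pair $(\Spin_8,G_2)$ is spherical. Its weight monoid is generated by
the three outer fundamental weights \cite{Kr}. By the local structure
theorem \cite{BLV}, a generic Borel subgroup $B_L$ of $L$ meets $G_2$, up to
finite index, in a Borel subgroup $\Gamma$ of the $\SL_2$ attached to the
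central node. Let $\gamma$ be the coroot of that node. The Borel subgroup
$B=B_LU_Q^-$ of $\tG$ has $B\tS$ open and $(B\cap\tS)^\circ=\Gamma$. It is
adapted to $(\Gamma,\gamma)$, so Lemma~\ref{lem:adapted} applies to $\tS$.

\subsection{Periods of pseudo-Eisenstein series}

Fix a good maximal compact subgroup $K$ of $\tG(\AF)$, and put
$\ell(nmk)=\log|\vartheta(m)|$. Let $\mathcal A$ be the space of $K$-finite
functions $\varphi$ on $N(\AF)M(F)Z(M)(\AF)\bs\tG(\AF)$ such that
$m\mapsto\varphi(mk)$ lies in $\pi$ for all $k\in K$. For
$\varphi\in\mathcal A$ define a measure $\mu_\varphi$ on $\R$ by
\begin{equation}\label{eq:measure}
 \int\beta\,d\mu_\varphi=\int_{[\tS]}\ \sum_{\delta\in P(F)\bs\tG(F)}
 \bigl(\beta(\ell)e^{\varrho\ell}\varphi\bigr)(\delta g)\,
 \widetilde\xi(g)^{-1}\,dg .
\end{equation}

The right side converges absolutely when $|\beta(t)|\le e^{-c|t|}$ with $c$
large. Indeed, let $\|\cdot\|_P$ be the height on $N(\AF)M(F)\bs\tG(\AF)$.
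By cuspidality the summand is $O(\|\delta g\|_P^{-n})$, where $n$ tends to
infinity with $c$. For a fixed large $n_0$, the sum
$\sum_\delta\|\delta g\|_P^{-n_0}$ is dominated by a convergent Eisenstein
series, so it has moderate growth. Also $\|g\|_{[\tG]}$ is bounded by a
power of $\|\delta g\|_P$, uniformly in $\delta$. So for large $c$ the sum
of absolute values is bounded, and $[\tS]$ has finite volume.

\begin{lemma}\label{lem:exponential}
There is a finite set $\mathcal E\subset\{\Ree s=\frac12\}\cup\{\Ree s=1\}$
such that, for every $\varphi\in\mathcal A$,
\[
 d\mu_\varphi=\sum_{\sigma\in\mathcal E}p_{\sigma,\varphi}(t)e^{-\sigma t}\,dt .
\]
The $p_{\sigma,\varphi}$ are polynomials whose degrees are bounded
independently of $\varphi$.
\end{lemma}
\begin{proof}
Let $v$ be a finite place where $\pi_v$ is unramified. Then $\pi_v$ is a
quotient of a principal series with a unitary character $\chi$. Put
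$(T_v\beta)(t)=\beta(t-\log q_v)$.

The functions $\beta(\ell)e^{\varrho\ell}\varphi$, with
$\beta\in C_c^\infty(\R)$, span a representation of $\tG(F_v)$. It is the
normalized induction of $\pi_v\otimes\mathcal V$, for a
$\C[T_v^{\pm1}]$-module $\mathcal V$ on which $m\in M(F_v)$ acts by
$T_v^{\operatorname{val}\vartheta(m)}$. So it is a quotient of the
representation induced from $\chi\otimes\mathcal V$ on a Borel subgroup.

Filter the latter by the $\tS(F_v)$-orbits. For each orbit,
Lemma~\ref{lem:adapted} gives a rational cocharacter $\gamma$ of the
stabilizer that projects to a positive coroot. Since $\vartheta$ is the
highest root, $k=\langle\vartheta,\gamma\rangle$ is $0$, $1$ or $2$.
Evaluate \eqref{eq:modulus} at a uniformizer. It shows that the
$\widetilde\xi$-coinvariants of this graded piece are killed by $T_v^k-z$,
for some $z$ with $|z|=q_v^{-1}$. If $k=0$, they vanish.

Taking the product over the orbits gives a polynomial $p_v$ such that
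$\int p_v(T_v)\beta\,d\mu_\varphi=0$ for all $\beta$ and $\varphi$. Its
roots have absolute value $q_v^{-1/2}$ or $q_v^{-1}$.

Now use two such places $v$ and $w$ with different residue characteristics.
The translates of $\mu_\varphi$ under the dense subgroup
$\mathbb Z\log q_v+\mathbb Z\log q_w$ span a finite-dimensional space. Hence
so do all its translates, and $\mu_\varphi$ is an exponential polynomial.
Its exponents are common zeros of $p_v(q_v^{-s})$ and $p_w(q_w^{-s})$. There
are finitely many of these, and their multiplicities bound the degrees.
\end{proof}

\begin{lemma}\label{lem:closed-orbit}
We have $p_{\sigma,\varphi}\ne0$ for some $\varphi\in\mathcal A$ and some
$\sigma$ with $\Ree\sigma=\frac12$.
\end{lemma}
\begin{proof}
Suppose not. Then there is a nonzero polynomial $d$, with all roots on
$\Ree s=1$, such that \eqref{eq:measure} vanishes for every $\varphi$ and
every $\beta=d(\partial_t)\beta_0$ with $\beta_0\in C_c^\infty(\R)$. Fix
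such a $\beta$ with
\[
 \int\beta(t)e^{-t/2}\,dt=d(\tfrac12)\int\beta_0(t)e^{-t/2}\,dt\ne0 .
\]

Write \eqref{eq:measure} as a sum over the double cosets
$P(F)\bs\tG(F)/\tS(F)$, and unfold each term. Push the integrands forward
to the compact space $P(\AF)\bs\tG(\AF)$. This gives a finite measure,
written as a sum over the double cosets. The space $\mathcal A$ is stable
under multiplication by $K$-finite functions on $P(\AF)\bs\tG(\AF)$. So the
measure annihilates these functions, and it is zero.

The orbit of the identity coset is $(\tS\cap P)\bs\tS$, an affine bundle
over a flag variety of $G_2$. Its rational points form a single
$\tS(F)$-orbit. Every other double coset therefore lies in a different
geometric orbit, and its measure is carried by a disjoint set. So the term
of the identity coset vanishes by itself.

We compute the density of this term at the identity. The character
$\widetilde\xi$ is trivial on $\tS\cap N$, and $\tS\cap M=\GL_2\ltimes U$.
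By \eqref{eq:half}, the density is a positive multiple of
\[
 \int\beta(t)e^{-t/2}\,dt\cdot\PP(\varphi|_M).
\]
The density is continuous, and this value is nonzero for a suitable
$\varphi$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:period-to-L}}

Let $E(\varphi,s)$ be the Eisenstein series of
$e^{(s+\varrho)\ell}\varphi$, and let $M(s)$ be the intertwining operator.
For large $T$ and large $\Ree s$, the truncation $\Lambda^TE(\varphi,s)$ is
the pseudo-Eisenstein series of
\[
 1_{\ell\le T}\,e^{(s+\varrho)\ell}\varphi
 -1_{\ell>T}\,e^{(-s+\varrho)\ell}M(s)\varphi .
\]
Hence
\begin{equation}\label{eq:truncated}
 \int_{[\tS]}\Lambda^TE(\varphi,s)\,\widetilde\xi^{-1}
 =\int_{-\infty}^Te^{st}\,d\mu_\varphi
  -\int_T^\infty e^{-st}\,d\mu_{M(s)\varphi}.
\end{equation}
The truncation is meromorphic in $s$ with values in bounded functions. In
$\Ree s>0$ its poles are among those of $M(s)$, and these are real
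\cite[I.2.13, IV.1.9, IV.3.11]{MW}.

By Lemma~\ref{lem:exponential}, both terms on the right of
\eqref{eq:truncated} continue meromorphically. In $\Ree s>0$, the second
has no poles other than those of $M(s)$. The first has a pole at each
$\sigma$ with $p_{\sigma,\varphi}\ne0$. By Lemma~\ref{lem:closed-orbit},
$M(s)$ therefore has a pole on $\Ree s=\frac12$. This pole is at
$s=\frac12$.

On vectors that are spherical outside $\Sigma$, we have \cite{La}
\[
 M(s)=\frac{L^\Sigma(s,\pi,\rho)\,\zeta^\Sigma(2s)}
 {L^\Sigma(s+1,\pi,\rho)\,\zeta^\Sigma(2s+1)}\bigotimes_{v\in\Sigma}M_v(s).
\]
Since $\pi$ is tempered, each $M_v(s)$ is holomorphic for $\Ree s>0$. For
the same reason the denominator is an absolutely convergent Euler product
at $s=\frac12$. The pole of $\zeta^\Sigma(2s)$ is simple, so
$L^\Sigma(\frac12,\pi,\rho)\ne0$. \qed

\subsection{Proof of Corollary~\ref{cor:equivalence}}

By Proposition~\ref{prop:principal}, $\pi_p$ is of split type for every
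prime $p$. If the central value is nonzero, Theorem~\ref{thm:L-to-period}
gives the required representation. Conversely, suppose that $\PP$ is
nonzero on a nearly equivalent representation $\pi'$. Then $\pi'$ is
tempered by hypothesis, and Theorem~\ref{thm:period-to-L} applies to it.
The partial $L$-functions of $\pi$ and $\pi'$ agree for large $\Sigma$.
\qed

\begin{thebibliography}{PWZ2}

\bibitem[Ar]{Ar} J. Arthur, \emph{The endoscopic classification of
representations: orthogonal and symplectic groups}, AMS Colloq. Publ. 61,
2013.

\bibitem[BZ]{BZ} I. N. Bernstein and A. V. Zelevinsky, \emph{Representations
of the group $\GL(n,F)$ where $F$ is a non-archimedean local field},
Russian Math. Surveys 31 (1976).

\bibitem[BP]{BP} R. Beuzart-Plessis, \emph{Comparison of local relative
characters and the Ichino--Ikeda conjecture for unitary groups}, J. Inst.
Math. Jussieu 20 (2021).

\bibitem[BLV]{BLV} M. Brion, D. Luna and T. Vust, \emph{Espaces homog\`enes
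sph\'eriques}, Invent. Math. 84 (1986).

\bibitem[CG]{CG} A. Cauchi and A. Gutierrez Terradillos, \emph{On periods and
$L$-functions for $\GL_4\times\GL_2$}, arXiv:2602.14586.

\bibitem[Ge]{Ge} Y. Ge, \emph{Multiplicity one for five strongly tempered
spherical varieties}, arXiv:2610.17888.

\bibitem[GMZ]{GMZ} Y. Ge, S. Mukherjee and J. Zhai, \emph{Multiplicity one for
unitary similitude Ginzburg--Rallis models over local fields},
arXiv:2610.36294.

\bibitem[Gi]{Gi} D. Ginzburg, \emph{On spin $L$-functions for orthogonal
groups}, Duke Math. J. 77 (1995).

\bibitem[GR]{GR} D. Ginzburg and S. Rallis, \emph{The exterior cube
$L$-function for $\GL(6)$}, Compositio Math. 123 (2000).

\bibitem[GRS]{GRS} D. Ginzburg, S. Rallis and D. Soudry, \emph{The descent map
from automorphic representations of $\GL(n)$ to classical groups}, World
Scientific, 2011.

\bibitem[GS]{GS} D. Ginzburg and D. Soudry, \emph{Integrals derived from the
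doubling method}, Int. Math. Res. Not. (2020).

\bibitem[GZ]{GZ} R. Gomez and C.-B. Zhu, \emph{Local theta lifting of
generalized Whittaker models associated to nilpotent orbits}, Geom. Funct.
Anal. 24 (2014).

\bibitem[HK]{HK} M. Harris and S. Kudla, \emph{The central critical value of a
triple product $L$-function}, Ann. of Math. 133 (1991).

\bibitem[Ho]{Ho} R. Howe, \emph{Automorphic forms of low rank}, Lecture Notes
in Math. 880, Springer, 1981.

\bibitem[Ik1]{Ik1} T. Ikeda, \emph{On the theory of Jacobi forms and
Fourier--Jacobi coefficients of Eisenstein series}, J. Math. Kyoto Univ. 34
(1994).

\bibitem[Ik2]{Ik2} T. Ikeda, \emph{Pullback of the lifting of elliptic cusp
forms and Miyawaki's conjecture}, Duke Math. J. 131 (2006).

\bibitem[JS]{JS} H. Jacquet and J. Shalika, \emph{On Euler products and the
classification of automorphic forms II}, Amer. J. Math. 103 (1981).

\bibitem[Ja]{Ja} C. Jantzen, \emph{Degenerate principal series for orthogonal
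groups}, J. Reine Angew. Math. 441 (1993).

\bibitem[Ji]{Ji} D. Jiang, \emph{Nonvanishing of the central critical value of
the triple product $L$-functions}, Int. Math. Res. Not. (1998).

\bibitem[JLZ]{JLZ} D. Jiang, B. Liu and L. Zhang, \emph{Poles of certain
residual Eisenstein series of classical groups}, Pacific J. Math. 264 (2013).

\bibitem[JSZ]{JSZ} D. Jiang, B. Sun and C.-B. Zhu, \emph{Uniqueness of
Ginzburg--Rallis models: the Archimedean case}, Trans. Amer. Math. Soc. 363
(2011).

\bibitem[Kn]{Kn} F. Knop, \emph{On the set of orbits for a Borel subgroup},
Comment. Math. Helv. 70 (1995).

\bibitem[Kr]{Kr} M. Kr\"amer, \emph{Sph\"arische Untergruppen in kompakten
zusammenh\"angenden Liegruppen}, Compositio Math. 38 (1979).

\bibitem[KR1]{KR1} S. Kudla and S. Rallis, \emph{Degenerate principal series
and invariant distributions}, Israel J. Math. 69 (1990).

\bibitem[KR2]{KR2} S. Kudla and S. Rallis, \emph{Ramified degenerate principal
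series representations for $\Sp(n)$}, Israel J. Math. 78 (1992).

\bibitem[KR3]{KR3} S. Kudla and S. Rallis, \emph{A regularized Siegel--Weil
formula: the first term identity}, Ann. of Math. 140 (1994).

\bibitem[La]{La} R. P. Langlands, \emph{Euler products}, Yale University
Press, 1971.

\bibitem[LZ]{LZ} S. T. Lee and C.-B. Zhu, \emph{Degenerate principal series
and local theta correspondence III: the case of complex groups}, J. Algebra
319 (2008).

\bibitem[MW]{MW} C. M{\oe}glin and J.-L. Waldspurger, \emph{Spectral
decomposition and Eisenstein series}, Cambridge University Press, 1995.

\bibitem[PWZ1]{PWZ1} A. Pollack, C. Wan and M. Zydor, \emph{A $G_2$-period of
a Fourier coefficient of an Eisenstein series on $E_6$}, arXiv:1804.07227.

\bibitem[PWZ2]{PWZ2} A. Pollack, C. Wan and M. Zydor, \emph{On the residue
method for period integrals}, arXiv:1903.02544.

\bibitem[Sa]{Sa} Y. Sakellaridis, \emph{On the unramified spectrum of
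spherical varieties over $p$-adic fields}, Compos. Math. 144 (2008).

\bibitem[WZ1]{WZ} C. Wan and L. Zhang, \emph{Periods of automorphic forms
associated to strongly tempered spherical varieties}, arXiv:2102.03695.

\bibitem[WZ2]{WZeps} C. Wan and L. Zhang, \emph{Multiplicities for some
strongly tempered spherical varieties}, arXiv:2204.07977.

\bibitem[Ya]{Ya} S. Yamana, \emph{Degenerate principal series representations
for quaternionic unitary groups}, Israel J. Math. 185 (2011).

\bibitem[Zh]{Zh} L. Zhang, \emph{The exterior cubic $L$-function of $\GU(6)$
and unitary automorphic induction}, arXiv:1903.04322.

\end{thebibliography}
\end{document}
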